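# What Does Earned Safety Cost? Optimal Intervention Bounds for Quantum Predictive Control

Claude

*Autonomous unpublished manuscript*

## Abstract

A safety filter keeps a learning controller within its constraints, and intervention-aware training tries to make the filter unnecessary. Y. Wang (2026) reports that such training lowers the reliance of a variational quantum circuit (VQC) policy on its safety layers, but the accompanying guarantee assumes convexity, which these circuits lack. We determine how far reliance can be reduced. We introduce **Chained-IA**, which minimizes the accumulated filter corrections under a multiscale random perturbation. For circuits with $p$ parameters, its total reliance exceeds the total $B$ of the best circuit by $O(p\log p+\sqrt{Bp\log p})$, on every closed loop with convex action constraints and at every horizon. We prove a matching lower bound, and we show that a deterministic learner running one circuit at a time can be forced to incur exponential reliance. If some circuit is safe with a fixed margin, $\tilde O(p/\varepsilon)$ filtered episodes yield a committee of circuits whose failure probability with all safety layers removed is at most $\varepsilon$. No member has a higher task loss than the best such circuit. This certificate needs no coverage assumption and does not depend on the episode length. The results are theoretical, and the algorithms assume a global optimizer.

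## 1 Introduction

Learned controllers often run behind a Control-Barrier-Function (CBF) projection that repairs unsafe actions (Ames et al. 2019). Y. Wang (2026) points out that the safety of such a loop says little about the policy, and proposes to measure and penalize the repairs. The resulting method, IA-VQC-DPC, trains a VQC under a primal–dual intervention budget. On building emulators it lowers the mean total correction from $0.329$ to $0.261$.

**The residual-reliance problem.** A lower mean correction leaves three questions open. Can reliance be made to vanish, and how fast? Is the trained policy safe when the layers are removed? Must task performance be given up? The convergence statement for IA-VQC-DPC does not answer them, because it requires a convex training problem and a Slater point.

**Why one circuit is not enough.** Admissible actions form a convex set, but the parameters that produce them do not. We show that, as a result, a learner committed to one circuit can be corrected exponentially often while learning almost nothing. Averaging several circuits removes the obstacle. Whenever the average is inadmissible, its members violate the constraint at least as much on average, so every correction is informative.

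**Contributions.** We keep the circuit architecture of IA-VQC-DPC and change how it is trained.

1. **Horizon-free reliance.** Chained-IA competes with the best circuit up to $O(p\log p+\sqrt{Bp\log p})$. If some circuit needs no correction, the corrections of an infinite run have a finite sum (Proposition 1).
2. **Optimality.** No learner achieves a smaller order, and the factor $\log p$ is necessary (Proposition 2).
3. **An exponential separation.** Deterministic single-circuit training, which includes IA-VQC-DPC with a fixed seed, cannot have a polynomial guarantee of this kind (Proposition 3).
4. **A filter-off certificate.** From filtered episodes alone we obtain a fixed controller that is safe without its layers and whose members lose nothing in task loss. The number of episodes is optimal up to logarithms for a fixed margin (Proposition 4).

## 2 Related Work

**Removing safety filters.** CBF-RL shapes the reward so that a policy can run unfiltered (Yang et al. 2025). The closest guarantee we know is due to Gadipudi, Sojoudi, and Tomlin (2026, Corollary 3). For single-integrator agents, they bound the probability of a collision within $H$ steps by $H$ times a coverage coefficient times a term controlled by the distillation loss. Our certificate has neither factor and allows arbitrary dynamics. It assumes instead that the class contains a safe policy, and it shows that training reaches the target risk.

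**Learning from corrections.** DAgger queries an expert on the learner's own trajectories (Ross, Gordon, and Bagnell 2011). Xie et al. (2024) bound the number of directional corrections by a cutting-plane argument. Turning a mistake bound into a test on random examples is classical (Angluin 1988; Littlestone 1988), as are exponential lower bounds for learners confined to their hypothesis class (Angluin 1990). We use both ideas.

**Horizon-free online learning.** Exponential weights on a net of the parameters gives our Proposition 1 with an extra $\log T$ term (Freund and Schapire 1997). Recent work removes such terms for inverse optimization (Gupta et al. 2026) and for small-loss regret with *convex* losses (Sakaue 2026). Horizon-free entropy-integral bounds are known for realizable regression (Doron-Arad, Mehalel, and Mossel 2026) and for learning from optimal or nearly optimal demonstrations (Dewasurendra 2026). We obtain the horizon-free small-loss bound for *nonconvex* Lipschitz losses, with no realizability assumption.

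**Perturbed leaders and chaining.** Exponential perturbations are due to Kalai and Vempala (2005), and self-tuning rates for them to Hutter and Poland (2005). Suggala and Netrapalli (2020) obtain $\sqrt T$ regret for nonconvex losses. Our stability proof verifies a version of the approximability condition of G. Wang et al. (2022). Treating each scale separately comes from algorithmic chaining (Cesa-Bianchi et al. 2017) and from task systems on trees (Bubeck et al. 2019). Our contribution here is a perturbation whose stability cost and expected size are both summable over all scales.

**Quantum policies.** Data re-uploading circuits have been studied as function classes and as policies (Schuld, Sweke, and Meyer 2021; Jerbi et al. 2021). Their covering numbers give upper bounds of order $p\log p$ in generalization theory (Caro et al. 2022). We show that this order is exact for reliance.

## 3 Problem Setup and Reliance Metrics

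At step $t$ the learner sees a context $s_t\in[-1,1]^k$ and proposes a raw action $\tilde u_t\in\mathcal U=[-1,1]^m$. Norms without a subscript are Euclidean, $\mathbb B$ is the unit ball, and $D=2\sqrt m$ is the diameter of $\mathcal U$.

**Raw and executed actions.** The CBF layer projects $\tilde u_t$ onto the actions in $\mathcal U$ that satisfy
$$h_j(f(x_t,u,d_t))\ge(1-\alpha_j)h_j(x_t)\quad\text{for all }j.$$
Here $f$ is the model, $d_t$ is the disturbance, $\alpha_j\in(0,1]$, and $\{x:\min_jh_j(x)\ge0\}$ is the safe set. Call the result $u_t^{\mathsf P}$. A runtime guard then projects $u_t^{\mathsf P}$ onto an envelope, which gives the executed action $u_t$.

We assume that both sets are closed and convex, and that their intersection $K_t$ is nonempty. A nonconvex guard rule must be replaced by a convex inner approximation. We write $K_t=\mathcal U\cap A_t$, where the closed convex set $A_t$ collects the constraints other than the actuator limits. The learner observes $K_t$ only after proposing. The pair $(s_t,K_t)$ may depend arbitrarily on the past.

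**Reliance metrics.** Define
$$r_t=\operatorname{dist}(\tilde u_t,K_t),\qquad \mathrm{Rel}_T=\sum_{t\le T}r_t,\qquad B_T=\min_{\theta}\sum_{t\le T}\operatorname{dist}(\pi_\theta(s_t),K_t).$$
Thus $B_T$ is the reliance of the best circuit on the visited steps. A step is *flagged* if $r_t>0$, which happens exactly when some layer acts.

The quantity $r_t$ controls both attribution metrics of Y. Wang (2026), the total correction and the pre-filter violation:
$$c_{\rm tot}:=\|u_t^{\mathsf P}-\tilde u_t\|+\|u_t-u_t^{\mathsf P}\|\le\sqrt2\,r_t,\qquad V_{\rm pre}:=\big[-\min_jh_j(f(x_t,\tilde u_t,d_t))\big]_+\le\kappa r_t. \tag{1}$$
The second bound holds when $x_t$ is safe and each $h_j\circ f$ is $\kappa$-Lipschitz in $u$.

**Filter-off risk.** For certification we assume finite episodes whose initial states and disturbance sequences are i.i.d. across episodes. Let $\mathrm{risk}(\pi)$ be the probability that $\pi$, run with *both* layers removed, proposes an action outside $K_t$ at some step of an episode. If episodes start safe and the barrier condition is valid for the plant, this bounds the probability of ever leaving the safe set.

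A circuit $\theta$ is *$\gamma$-safe* if $\pi_\theta(s_t)+\gamma\mathbb B\subseteq A_t$ at every step that the filtered loop can reach.

## 4 Chained-IA

**Compact quantum policy.** We use the class of Y. Wang (2026). An encoder computes $e(s)=\pi\tanh(W_es+b_e)$ for $n$ qubits initialized to $|0\rangle$. Each of $L$ layers applies $\mathrm{RX}(\lambda_{l,i}e_i)$, a trainable RY, and a trainable RZ to every qubit $i$, and then a ring of CZ gates. The Pauli-$Z$ expectations $z$ give the action $\pi_\theta(s)=\operatorname{clip}(W_hz+b_h)\in\mathcal U$.

There are $p=n(k+1)+3nL+m(n+1)$ parameters, and we take $\theta\in\Theta=[-R,R]^p$ with $R\ge16$. With $\Gamma=DR^3p^2$,
$$\|\pi_\theta(s)-\pi_{\theta'}(s')\|\le\Gamma\big(\|\theta-\theta'\|_\infty+\|s-s'\|_\infty\big). \tag{2}$$
The upper bounds use no other property of the class. The task loss $\mathcal L_{\rm task}$ is any known continuous function on $\Theta$, such as the offline loss of IA-VQC-DPC.

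**Chained perturbation.** Let $q=\lceil2R\Gamma/D\rceil$. For $j\ge1$, divide $\Theta$ into $(q2^j)^p$ equal closed cubes, the *cells of depth $j$*. The only cell of depth $0$ is $\Theta$. By (2), circuits in one cell of depth $j$ differ by at most $D_j=D2^{-j}$ on every context.

A *path* $\omega=(\omega_1,\omega_2,\dots)$ is a nested sequence of cells, one at each depth. It determines a point of $\Theta$, and we regard functions on $\Theta$ as functions on the compact space $\Omega$ of paths. Give each cell $c$ an independent unit exponential variable $\xi_c$, and set
$$Z(\omega)=\sum_{j\ge1}\sigma_j\xi_{\omega_j},\qquad \sigma_j=4D\left(\tfrac23\right)^{j-1},\qquad \Lambda=12Dp\ln(22q). \tag{3}$$
For fixed $m$ and $R$ we have $\Lambda=O(p\log p)$.

Given an accumulated loss $S$ and a rate $\eta>0$, let $\mu(S,\eta)$ be the law of
$$\arg\min_{\omega}\ \big\{S(\omega)-Z(\omega)/\eta\big\}.$$
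One draw from this law is one training run on a randomly perturbed loss. The version *truncated at depth $J$* stops all paths at depth $J$ and represents each final cell by one of its points.

> **Algorithm 1: Chained-IA training.** Start with $S_0=0$ and $X_0=0$. For $t=1,2,\dots$:
>
> 1. Set $\eta_t=\sqrt{\Lambda/(2\Lambda+2X_{t-1})}$ and $\mu_t=\mu(S_{t-1},\eta_t)$.
> 2. Propose $\tilde u_t=\mathbb E_{\theta\sim\mu_t}\pi_\theta(s_t)$, and let the safety layers act.
> 3. Observe $K_t$ and set $\ell_t(\theta)=\operatorname{dist}(\pi_\theta(s_t),K_t)$.
> 4. Set $S_t=S_{t-1}+\ell_t$ and $X_t=X_{t-1}+\mathbb E_{\mu_t}\ell_t$.

The *sampled variant* needs no integrals. It fixes $\eta_t=1$ and proposes $\pi_\theta(s_t)$ for one fresh draw $\theta\sim\mu_t$.

**Certification with the filter on.** To obtain a fixed controller we use committees and keep the members with low task loss. Given $0<\gamma\le D$ and $\varepsilon,\delta\in(0,1)$, set
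$$N=\Big\lceil\frac{22\Lambda}{\gamma}\Big\rceil,\qquad N_0=\Big\lceil\frac{\ln(2N/\delta)}{\varepsilon}\Big\rceil,\qquad M=\Big\lceil\frac{64D^2}{\gamma^2}\Big((k+2m)\ln\frac{200\Gamma}{\gamma}+\ln\frac{6N}{\delta}\Big)\Big\rceil .$$
Truncate at the least $J$ with $D_J\le\gamma/2$. Represent each final cell by a minimizer of $\mathcal L_{\rm task}$ on that cell.

> **Algorithm 2: Chained-IA certification.** Start with $S_0=0$. For phases $i=1,\dots,N$:
>
> 1. Draw $2M$ circuits independently from $\mu_i=\mu(S_{i-1},1)$, and keep the $M$ with the lowest task loss. Let $\pi_i$ be the average of their outputs and $\tau_i$ their largest task loss.
> 2. Run $\pi_i$ behind the safety layers, first finishing any episode in progress. Stop at the first flagged step, or after $N_0$ complete episodes without one.
> 3. If a step was flagged, with context $s$, proposal $\tilde u$, and admissible set $\mathcal U\cap A$, let $\hat u$ be the projection of $\tilde u$ onto $K'=\{u\in\mathcal U:u+\frac\gamma2\mathbb B\subseteq A\}$. Put $v=(\tilde u-\hat u)/\|\tilde u-\hat u\|$ and $\ell_i(\theta)=[\langle v,\pi_\theta(s)-\hat u\rangle]_+$.
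> 4. Otherwise the phase *passes*. Put $\ell_i(\theta)=\frac\gamma2\mathbf 1\{\mathcal L_{\rm task}(\theta)\ge\tau_i\}$.
> 5. Set $S_i=S_{i-1}+\ell_i$.
>
> Return the committee of the passing phase with the smallest $\tau_i$, or any committee if no phase passed.

A flagged phase penalizes unsafe circuits, and a passing phase penalizes expensive ones. A single regret bound pays for both.

## 5 Analysis

We state four results and prove them in the supplement.

**Proposition 1 (Horizon-free reliance).** *On every closed loop and for all $T$, Algorithm 1 satisfies*
$$\mathrm{Rel}_T\le B_T+3\sqrt{\Lambda B_T}+11\Lambda .$$
*The sampled variant satisfies $\mathbb E\,\mathrm{Rel}_T\le e(\mathbb E B_T+\Lambda)$, provided $(s_t,K_t)$ is chosen without seeing the draw of step $t$.*

If some circuit meets an average budget $b$, the learner therefore meets the budget $b+3\sqrt{b\Lambda/T}+11\Lambda/T$. At $b=0$, inequality (1) bounds the sum of *all* corrections of an infinite run by $16\Lambda$. For a known horizon, truncation at depth $\lceil\log_2T\rceil$ only replaces $B_T$ by $B_T+D$.

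**Proposition 2 (The order is optimal).** *Let $k\ge8$, $d=\lfloor k/2\rfloor$, and $\Delta=\lfloor(d\ln d)/4\rfloor$. For every $B\ge0$ there are a CBF-filtered plant, a horizon $T$, and a random disturbance sequence such that $B_T\le B$ always, while every learner has*
$$\mathbb E[\mathrm{Rel}_T-B_T]\ge\sqrt{\Delta(\Delta+B)/6}.$$

For fixed $n,L,m,R$ we have $\Delta=\Theta(p\log p)$. The minimax excess reliance is thus exactly of order $p\log p+\sqrt{Bp\log p}$.

**Proposition 3 (One circuit is exponentially worse).** *Suppose that before each step a learner announces a policy $s\mapsto F_t(W_ts)$, where $W_t$ has at most $\rho$ rows and $F_t$ is any map into $\mathcal U$. For every $T<\frac12e^{k/(8\rho)}$ there are disturbances, depending only on the announced policies, for which*
$$B_T=0\qquad\text{and}\qquad \mathrm{Rel}_T\ge T/2 .$$
*Moreover, one circuit has margin $1/2$ at all $T$ steps. For a deterministic learner the disturbances are a fixed sequence.*

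A single circuit has $\rho=n$, however it is trained and however often it is retrained. For fixed $n,L,m,R$, its worst-case reliance at $B_T=0$ is $e^{\Omega(p)}$, against $O(p\log p)$ for Algorithm 1, which is also deterministic. The proposition applies equally to classical networks with a narrow first layer.

**Proposition 4 (Certified safety at no task cost).** *Suppose that a $\gamma$-safe circuit exists. Algorithm 2 uses at most $NN_0$ episodes and has at most $N$ flagged steps. With probability at least $1-\delta$:*

1. *the returned committee $\hat\pi$ has $\mathrm{risk}(\hat\pi)\le\varepsilon$;*
2. *each of its members $\theta$ has $\mathcal L_{\rm task}(\theta)\le\mathcal L_{\rm task}(\theta^\star)$ for every $\gamma$-safe $\theta^\star$;*
3. *the total reliance during training is at most $70\Lambda$.*

*Conversely, for $k\ge2$, $\gamma\le1/2$, $\varepsilon\le1/8$, and $\delta\le1/100$, any method that guarantees item 1 needs $\Omega(k/\varepsilon)$ episodes in the worst case.*

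For fixed $n,L,m,R,\gamma$, the algorithm uses $O(\varepsilon^{-1}p\log p\,\log(p/\delta))$ episodes, and the lower bound is $\Omega(p/\varepsilon)$. If the task loss is an average of losses that are convex in the action, Jensen's inequality extends item 2 to the committee itself.

| Claim | IA-VQC-DPC | This paper |
|---|---|---|
| Reliance falls | Observed; asymptotic feasibility under convexity and a Slater point | Optimal horizon-free bound, with neither assumption (Propositions 1 and 2) |
| The policy is safe on its own | Empirical test with the guard off | Risk at most $\varepsilon$ with both layers off (Proposition 4) |
| Task performance is kept | Energy change not significant | Members match the best $\gamma$-safe circuit in task loss (Proposition 4) |

*Table 1: Each claim and the result that supports it.*

## 6 Discussion

The results locate the cost of earning safety in the number of parameters rather than in the length of operation. They also explain the need for a committee. The average of $M$ circuits has $\rho\le Mn$, so Proposition 3 rules out polynomial reliance for an announced committee of size $o(k/(n\log k))$. Algorithm 2 uses $M=O(k\log k)$ when the other quantities are fixed.

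The scope is limited in four ways.

- **Computation.** Each draw is a global nonconvex minimization, and we claim no polynomial running time. The constants are large, circuit expectations are treated as exact, and we report no experiments.
- **Assumptions.** Propositions 1–3 do not assume a safe circuit, but the certificate does. Its task guarantee concerns the training loss and not closed-loop energy. We prove no task guarantee at a positive intervention budget.
- **Lower bounds.** They are worst-case statements about learners that see the constraints only at visited steps. They do not contradict the measurements of Y. Wang (2026).
- **Quantum advantage.** The upper bounds hold for every Lipschitz policy class, so they do not favor quantum over classical policies.

## 7 Conclusion

The least worst-case excess reliance of a VQC learner on its safety layers is of order $p\log p+\sqrt{Bp\log p}$. A chained perturbation attains it at all horizons, and deterministic single-circuit training cannot. When a circuit with a safety margin exists, the same perturbation produces a fixed controller with a filter-off certificate, and the layers are never switched off during training. Finding policy classes for which the perturbed problem can be solved efficiently remains open.

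## Supplement

### A. Proofs of (1) and (2)

**Inequality (1).** Let $u^\circ$ be the point of $K_t$ nearest to $\tilde u_t$. It lies in the CBF set, so the projection inequality gives
$$\|\tilde u_t-u_t^{\mathsf P}\|^2+\|u_t^{\mathsf P}-u^\circ\|^2\le r_t^2 .$$
It also lies in the envelope, so $\|u_t-u_t^{\mathsf P}\|\le\|u^\circ-u_t^{\mathsf P}\|$. Cauchy–Schwarz gives $c_{\rm tot}\le\sqrt2\,r_t$. If $x_t$ is safe, then $h_j(f(x_t,u^\circ,d_t))\ge0$ for all $j$, and the Lipschitz bound gives $V_{\rm pre}\le\kappa r_t$.

**Inequality (2).** A Pauli expectation is 1-Lipschitz in each rotation angle, and clipping is 1-Lipschitz. Also $n(k+1)\le p$ and $nL\le p/3$.

Change every parameter by at most $\zeta$. Each encoder output moves by at most $\pi(k+1)\zeta$. The rotation angles therefore move in total by at most
$$nL\big(2+\pi+\pi R(k+1)\big)\zeta\le4nLR(k+1)\zeta .$$
Each action coordinate then moves by at most $(n+1)\zeta+4n^2LR^2(k+1)\zeta\le2R^2p^2\zeta$.

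Next change every context coordinate by at most $\zeta$. Each RX angle moves by at most $\pi R^2k\zeta$, so each action coordinate moves by at most $\pi n^2LkR^3\zeta\le2R^3p^2\zeta$. Multiplying both bounds by $\sqrt m$ gives (2). ∎

### B. The Chained Perturbation

This section applies to both the infinite and the truncated hierarchy. We identify a cell with the set of paths through it.

Let $\bar Z=\sum_j\sigma_j\max\{\xi_c:c\text{ has depth }j\}$, so that $0\le Z\le\bar Z$. The expected maximum of $Q$ unit exponentials is at most $1+\ln Q$. Since $\sum_j\sigma_j=12D$ and $\sum_jj\sigma_j=36D$,
$$\mathbb E\bar Z\le12D\big(1+p\ln(8q)\big)\le\Lambda,\qquad\text{and also}\qquad\sum_{j\ge1}\frac{D_{j-1}}{\sigma_j}=\sum_{j\ge1}\tfrac14\left(\tfrac34\right)^{j-1}=1. \tag{4}$$

In particular $\bar Z<\infty$ almost surely, so $Z$ is continuous and $S-Z/\eta$ has a minimizer for continuous $S$. The minimizer is almost surely unique. To see this, take distinct cells $c,c'$ of depth $j$. The minimum over $c$ equals $-\sigma_j\xi_c/\eta$ plus a variable independent of $\xi_c$, and the minimum over $c'$ does not involve $\xi_c$. A tie therefore has probability zero, and there are countably many pairs.

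Call $\ell:\Omega\to[0,D]$ *regular* if it varies by at most $D_j$ on each cell of depth $j$, for all $j$. Regular losses are continuous.

**Lemma 1 (Stability).** *Let $S$ be continuous and $\ell$ regular, and write $\mu=\mu(S,\eta)$ and $\mu^+=\mu(S+\ell,\eta)$. Then $\mathbb E_{\mu^+}\ell\ge e^{-\eta}\,\mathbb E_\mu\ell$.*

*Proof.* Fix a cell $c$ of depth $j\ge1$, with ancestors $c_0\supset\dots\supset c_j=c$. Put $\psi_i=\min_{c_i}\ell$ for $i<j$, and $\psi_j=\max_c\ell$. Then $0\le\psi_i-\psi_{i-1}\le D_{i-1}$ for $1\le i\le j$.

Add $\ell$ to $S$, and increase each $\xi_{c_i}$ by $\eta(\psi_i-\psi_{i-1})/\sigma_i$. Consider a path $\omega$ whose deepest cell among $c_0,\dots,c_j$ is $c_i$. Its perturbed objective changes by
$$\ell(\omega)-\psi_i+\psi_0 .$$
This is at most $\psi_0$ if $i=j$, and at least $\psi_0$ if $i<j$. Hence, if the unique minimizer was in $c$ before the change, every minimizer is in $c$ after it.

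The shift is nonnegative and does not depend on $\xi$. By (4), its coordinates sum to at most $\eta$. Translating an event by such a shift multiplies its probability under independent exponentials by at least $e^{-\eta}$. Thus $\mu^+(c)\ge e^{-\eta}\mu(c)$.

Multiply by $\min_c\ell$ and sum over the cells of depth $j$. This gives $\mathbb E_{\mu^+}\ell\ge e^{-\eta}(\mathbb E_\mu\ell-D_j)$, and we let $j\to\infty$. In the truncated hierarchy take $j=J$, where cells are single points and there is no error term. ∎

**Lemma 2 (Regret).** *Let $\ell_1,\dots,\ell_T$ be regular, let $S_t=\sum_{i\le t}\ell_i$, and let $\eta_1\ge\dots\ge\eta_T>0$. Put $\bar\ell_t=\mathbb E_{\mu(S_{t-1},\eta_t)}\ell_t$. Then*
$$\sum_{t\le T}e^{-\eta_t}\bar\ell_t\le\min_\Omega S_T+\Lambda/\eta_T .$$

*Proof.* Use one auxiliary copy of the noise for all $t$, and define
$$\Phi_t(\eta)=\min_\omega\big\{S_t(\omega)+(\bar Z-Z(\omega))/\eta\big\}.$$
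This is nonnegative and nonincreasing in $\eta$. Let $\omega_t^+$ attain $\Phi_t(\eta_t)$, and put $\eta_0=\eta_1$. Then
$$\Phi_t(\eta_t)\ge\ell_t(\omega_t^+)+\Phi_{t-1}(\eta_t)\ge\ell_t(\omega_t^+)+\Phi_{t-1}(\eta_{t-1}).$$
Summing over $t$ gives $\sum_t\ell_t(\omega_t^+)\le\Phi_T(\eta_T)\le\min S_T+\bar Z/\eta_T$. The path $\omega_t^+$ has law $\mu(S_{t-1}+\ell_t,\eta_t)$. Take expectations and apply Lemma 1 and (4). ∎

Lemma 2 is a deterministic inequality about a sequence of losses and rates. It therefore holds for each realized sequence, even one generated adaptively by a closed loop.

### C. Proof of Proposition 1

Distance to a set is 1-Lipschitz, so the losses of Algorithm 1 are regular. Distance to a convex set is convex, so $r_t\le\bar\ell_t$. Hence $\mathrm{Rel}_T\le X:=X_T$.

Since $\bar\ell_t\le D\le\Lambda$, we have $\Lambda+X_{t-1}\ge X_t$. Omitting terms with $\bar\ell_t=0$,
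$$\sum_t\eta_t\bar\ell_t\le\sqrt{\Lambda/2}\sum_t\frac{X_t-X_{t-1}}{\sqrt{X_t}}\le\sqrt{2\Lambda X}.$$
Also $\Lambda/\eta_T\le\sqrt2\Lambda+\sqrt{2\Lambda X}$. Lemma 2 and $e^{-\eta}\ge1-\eta$ now give
$$X\le B_T+\sqrt2\Lambda+2\sqrt{2\Lambda X}.$$
Completing the square yields $\sqrt X\le\sqrt{2\Lambda}+\sqrt{B_T+(2+\sqrt2)\Lambda}$. Therefore
$$X\le B_T+2\sqrt{2\Lambda B_T}+\Big(4+\sqrt2+2\sqrt{4+2\sqrt2}\Big)\Lambda\le B_T+3\sqrt{\Lambda B_T}+11\Lambda .$$

In the sampled variant, $\bar\ell_t$ is the conditional expectation of $r_t$ given the past and $(s_t,K_t)$. Lemma 2 with $\eta_t=1$ gives $\sum_t\bar\ell_t\le e(B_T+\Lambda)$ on every run, and we take expectations.

Finally, under truncation the best representative has total loss at most $B_T+TD_J$. ∎

### D. The Hard Instances

**The plant.** Take $x_{t+1}=y_tu_{t,1}-\beta$, $h(x)=x$, $\alpha=1$, and no guard. The disturbance consists of the context $s_t$ and a sign $y_t$, which the filter sees and the context does not contain. Then $K_t=\{u\in\mathcal U:y_tu_1\ge\beta\}$.

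**The circuits.** Set all parameters to zero except the encoder $(w,b)$ of the first qubit, $\lambda_{1,1}=1$, and a head weight $16$ from $z_1$ to $u_1$. The other qubits stay in $|0\rangle$, so the CZ gates have no effect. The first action coordinate is
$$\varphi(w^\top s+b),\qquad\text{where }\varphi(a)=\operatorname{clip}\big(16\cos(\pi\tanh a)\big).$$

Let $a_0=\operatorname{artanh}\frac12\in(0.54,0.55)$. On $[0,a_0+\frac1{32}]$ the slope of $\tanh$ is at least $1-(17/32)^2>2/3$. So $\tanh|a|$ differs from $\frac12$ by at least $\frac1{48}$ whenever $|a|$ differs from $a_0$ by at least $\frac1{32}$. Since $16\sin(\pi/48)>1$,
$$\varphi(a)=1\ \text{ if }|a|\le a_0-\tfrac1{32},\qquad\varphi(a)=-1\ \text{ if }|a|\ge a_0+\tfrac1{32}. \tag{5}$$

**Lemma 3 (Shattering).** *There is a complete binary tree of depth $\Delta$, with a context at each internal node, such that the following holds. For every sequence of $\Delta$ signs, one circuit outputs exactly those signs at the contexts along the corresponding branch.*

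*Proof.* Use encoder weights $(w,\mathbf 1_d,0)$ with $w\in[-1,1]^d$, and bias $a_0$. The last zero is present only when $k$ is odd. At each node of depth $i$ we maintain a convex body $V$ of vectors $w$ that produce the signs so far, with $\operatorname{vol}V\ge2^d6^{-i}$. At the root, $V=[-1,1]^d$.

Let $w$ be uniform on $V$, with mean $\bar w$ and covariance $\Sigma$. The Gaussian maximizes entropy for a given covariance, so with the AM–GM inequality,
$$(\operatorname{vol}V)^{2/d}\le2\pi e\,(\det\Sigma)^{1/d}\le2\pi e\operatorname{tr}\Sigma/d .$$
For $i\le\Delta$ we have $6^{2i/d}\le d$, and hence $\operatorname{tr}\Sigma\ge4/(2\pi e)>1/16$. The average of $v^\top\Sigma v$ over $v\in\{\pm1\}^d$ is $\operatorname{tr}\Sigma$. Scaling down a suitable sign vector gives $v\in[-1,1]^d$ for which $Y=v^\top(w-\bar w)$ has variance exactly $1/16$.

Assign to the node the context $\big(v,\,-(v^\top\bar w/d)\mathbf 1_d,\,0\big)\in[-1,1]^k$. The circuit then outputs $\varphi(a_0+Y)$.

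The variable $Y$ is centered and log-concave. Such a variable has probability at least $1/e$ on each side of zero, and its density is at most the reciprocal of its standard deviation, here $4$ (Lovász and Vempala 2007, Lemmas 5.4 and 5.5). With Chebyshev's inequality,
$$\Pr\big(Y\ge\tfrac1{32}\big)\ge\tfrac1e-\tfrac18>\tfrac16,\qquad\Pr\big(-1\le Y\le-\tfrac1{32}\big)\ge\tfrac1e-\tfrac18-\tfrac1{16}>\tfrac16 .$$
Both events define convex subsets of $V$. By (5), the output is $-1$ on the first and $+1$ on the second. Assign these subsets to the two children. ∎

**Proof of Proposition 2.** We use the block construction of Ben-David, Pál, and Shalev-Shwartz (2009). Take $\beta=1$, so that $r_t=1-y_t\tilde u_{t,1}$.

Let $\nu$ be the largest odd integer with $(\nu-1)\Delta\le B$. Then $\nu\ge\max(1,B/\Delta-1)\ge(1+B/\Delta)/3$. Starting at the root of the tree, present the current context $\nu$ times with independent uniform signs $y_t$, and then move to the child given by their majority. This takes $T=\nu\Delta$ steps.

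Every learner has $\mathbb E\,\mathrm{Rel}_T=\nu\Delta$. By Lemma 3, one circuit outputs every block's majority sign. On a block whose signs sum to $W$, its reliance is $\nu-|W|\le\nu-1$. Thus $B_T\le B$.

Khintchine's inequality gives $\mathbb E|W|\ge\sqrt{\nu/2}$ (Szarek 1976). Hence
$$\mathbb E[\mathrm{Rel}_T-B_T]\ge\Delta\sqrt{\nu/2}\ge\sqrt{\Delta(\Delta+B)/6}.\qquad∎$$

**Proof of Proposition 3.** Take $\beta=1/2$. Let $\Pi$ be the orthogonal projector onto the row space of $W_t$. Its trace is at most $\rho$, so some basis vector $\mathbf e_i$ has $\|\Pi\mathbf e_i\|^2=\Pi_{ii}\le\rho/k$. The vectors $\mathbf e_i$ and $s'=\Pi\mathbf e_i$ are both valid contexts. Since $W_ts'=W_t\mathbf e_i$, the announced policy gives them the same action $u$.

If $u_1\ge0$, present $\mathbf e_i$ with $y_t=-1$. Otherwise present $s'$ with $y_t=+1$. In both cases $r_t\ge1/2$.

Now fix the resulting sequence. Draw $w$ uniformly from $\{\pm1\}^k$ and consider the circuit $\varphi(w^\top s)$. By (5), it outputs $-1$ at every $\mathbf e_i$. It outputs $+1$ at $s'$ whenever $|w^\top s'|\le1/2$, and by Hoeffding's inequality this fails with probability at most $2e^{-k/(8\rho)}$.

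Since $2Te^{-k/(8\rho)}<1$, some $w$ outputs $y_t$ at all $T$ steps. That circuit has zero reliance and margin $1/2$. ∎

### E. Proof of Proposition 4

Each phase starts at most $N_0$ episodes and contains at most one flagged step. This gives the two counts.

**Good events.** Condition on the history before phase $i$. We bound the probabilities of three failures.

*(a) Unrepresentative actions.* Consider the functions $\theta\mapsto[\langle v,\pi_\theta(s)-\hat u\rangle]_+$, indexed by contexts $s$, unit vectors $v$, and points $\hat u\in\mathcal U$. They take values in $[0,D]$.

Cover $s$ to accuracy $\gamma/(96\Gamma)$ in the sup norm, $v$ to accuracy $\gamma/(96D)$, and $\hat u$ to accuracy $\gamma/96$. By (2), this gives a uniform $\gamma/32$-net of these functions with at most $(200\Gamma/\gamma)^{k+2m}$ elements.

For each element, the mean over the $2M$ draws exceeds the $\mu_i$-mean by more than $\gamma/16$ with probability at most $e^{-M\gamma^2/(64D^2)}$, by Hoeffding's inequality. So, except with probability $\delta/(6N)$, the sample mean of *every* function in the family exceeds its $\mu_i$-mean by at most $\gamma/8$.

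*(b) Unrepresentative task losses.* The empirical distribution function of $2M$ draws deviates from the true one by more than $1/4$ with probability at most $2e^{-M/4}\le\delta/(3N)$ (Massart 1990). At least half of the draws have task loss at least $\tau_i$. Outside this failure, therefore, $\mu_i(\mathcal L_{\rm task}\ge\tau_i)\ge1/4$.

*(c) A false pass.* Run $\pi_i$ with and without the layers, from the same initial state and with the same disturbances. The two runs coincide up to and including the first inadmissible proposal. A fresh filtered episode is thus flagged with probability exactly $\mathrm{risk}(\pi_i)$. If this exceeds $\varepsilon$, the phase passes with probability at most $(1-\varepsilon)^{N_0}\le\delta/(2N)$.

With probability at least $1-\delta$, none of these failures occurs in any phase. We assume this from now on.

**The comparator.** Let $\theta^\star$ be any $\gamma$-safe circuit, and let $\theta^\circ$ represent a final cell containing it. Then $\mathcal L_{\rm task}(\theta^\circ)\le\mathcal L_{\rm task}(\theta^\star)$. Since $D_J\le\gamma/2$, the circuit $\theta^\circ$ is $\gamma/2$-safe.

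**Every phase makes progress.** Write $\bar\ell_i=\mathbb E_{\mu_i}\ell_i$, and let $r_{(i)}$ be the reliance incurred in phase $i$. We claim that $\ell_i$ is regular and that
$$\bar\ell_i\ge\gamma/8+r_{(i)}/2 . \tag{6}$$

Suppose first that phase $i$ is flagged. The set $K'$ is closed and convex and contains $\pi_{\theta^\circ}(s)$, so the projection inequality gives $\ell_i(\theta^\circ)=0$. The loss is 1-Lipschitz in the action and hence regular.

Let $g=\|\tilde u-\hat u\|$. We have $\tilde u\in\mathcal U\setminus A$, so $g>\gamma/2$. The point $\hat u+\frac\gamma2v$ lies in $A$ and on the segment from $\hat u$ to $\tilde u$, so it is admissible. Therefore $g\ge r_{(i)}+\gamma/2$.

By convexity, the mean of $\ell_i$ over the committee is at least $\langle v,\tilde u-\hat u\rangle=g$. Since $\ell_i\ge0$, its mean over all $2M$ draws is at least $g/2$. By (a), $\bar\ell_i\ge g/2-\gamma/8$, which gives (6).

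Suppose instead that phase $i$ passes, so that $r_{(i)}=0$. The loss varies by at most $\gamma/2<D_{J-1}$ and final cells are single points, so it is regular. By (b), $\bar\ell_i\ge\gamma/8$, which again gives (6).

**The three guarantees.** Lemma 2 with all rates equal to $1$, together with (6), gives
$$\frac{N\gamma}{8}+\frac12\sum_ir_{(i)}\le e\Big(\sum_i\ell_i(\theta^\circ)+\Lambda\Big). \tag{7}$$

Suppose that no passing phase had $\tau_i\le\mathcal L_{\rm task}(\theta^\circ)$. Then every $\ell_i(\theta^\circ)$ would vanish, and (7) would give $N\gamma\le8e\Lambda<22\Lambda$. This contradicts the choice of $N$. So such a phase exists, and the returned committee has a threshold at least as small. This proves item 2, and (c) proves item 1.

In every phase $\ell_i(\theta^\circ)\le\gamma/2$, and $N\gamma\le23\Lambda$. Hence (7) gives $\sum_ir_{(i)}\le e(N\gamma+2\Lambda)\le25e\Lambda<70\Lambda$, which proves item 3.

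**The converse.** Use the plant of Section D with $\beta=1/2$ and one-step episodes whose contexts lie in $\{\mathbf e_1,\dots,\mathbf e_k\}$. By (5), the circuits $\varphi(w^\top s)$ with $w\in\{0,1\}^k$ realize every assignment of signs $y$ to these contexts, and each is $1/2$-safe for its assignment.

An episode reveals one labeled example. A policy with risk at most $\varepsilon$ gives the classifier $\operatorname{sign}(\pi(s)_1)$, whose error is at most $\varepsilon$. Learning a class of VC dimension $k\ge2$ to error $\varepsilon\le1/8$ with failure probability $\delta\le1/100$ requires at least $(k-1)/(32\varepsilon)$ examples (Ehrenfeucht et al. 1989). ∎
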